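\documentclass[journal]{IEEEtran}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\uP}{\underline{P}}

\begin{document}

\title{Transmitter Coalitions in Cooperative Wireless Networks: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two main theorems of Mathur, Sankar, and Mandayam on coalitions of wireless transmitters are given elementary proofs of a few lines each. The first theorem states that the \textit{grand coalition} (GC) of perfectly cooperating transmitters is sum-rate optimal when every coalition is jammed by the users outside it. It is proved by switching the coalitions on one at a time and summing a telescoping series, with no use of convexity, saddle points, or information inequalities. The same lines show that the game is \textit{superadditive}, which is a stronger property. The second theorem states that clustered users who cooperate by \textit{partial decode-and-forward} need no power for their direct messages. It is proved by merging the two message streams of each user, with no optimization over partitions of the users. The condition on the channel gains used in this proof is also shown to be necessary.
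\end{abstract}

\begin{IEEEkeywords}
Coalitional games, transmitter cooperation, jamming, partial decode-and-forward.
\end{IEEEkeywords}

\section{Introduction}

Wireless transmitters that coordinate their signals can communicate faster than those that act alone. When the transmitters are self-interested, a basic question is whether the \textit{grand coalition} (GC) of all users achieves as much as smaller groups can guarantee for themselves. Since the groups interfere with one another, a natural guarantee is the rate that a group retains when all other users jam it. For example, suppose that three groups $A$, $B$, and $C$ share a receiver and are switched on in that order. Group $A$ chooses its signal on a quiet channel, $B$ chooses its signal against that of $A$, and $C$ against those of $A$ and $B$. Each group meets interference that its jammers could have produced, and so obtains at least its guaranteed rate. By decoding in the order $C$, $B$, $A$, the receiver collects all three rates together. We will see that this observation is a complete proof.

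Coalition values defined by a threat of jamming were studied by La and Anantharam \cite{LA} for the scalar Gaussian multiaccess channel (MAC); see \cite{CY} for a superadditive version with an eavesdropper. In \cite{MSM}, Mathur, Sankar, and Mandayam consider transmitters that also encode jointly. After reviewing their earlier results on receiver cooperation, which we do not revisit, they prove two main theorems.

The first \cite[Thm.~19]{MSM} states that the jamming game among perfectly cooperating transmitters is \textit{cohesive}, i.e., no partition of the users has a larger total value than the GC. Its proof derives a saddle point from two convexity lemmas for log-determinants \cite{DC}, lets all coalitions use their saddle point covariances simultaneously, and applies a mutual information inequality for independent inputs. Superadditivity is not proved there, and the tutorial \cite{Saad} lists the game as not superadditive.

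The second \cite[Thm.~23]{MSM} concerns \textit{partial decode-and-forward} (PDF) \cite{Willems,SEA}, in which each user sends one stream to its partners and another directly to the destination. It states that \textit{clustered} users, who hear one another better than the destination hears them, obtain the whole PDF region without the direct streams. Kaya and Ulukus \cite[Prop.~1]{KU} had treated two users by differentiating the sum-rate bound. The proof in \cite{MSM} for $K$ users first eliminates the rates of the separate streams. Each resulting bound is a minimum over partitions and decoding users, and the minimizers for two power allocations must then be compared.

In this paper, we prove both theorems directly from the definitions. For the first, we write the example above as a telescoping sum. The proof uses no property of the log-determinant beyond continuity, and it shows that the game is in fact superadditive. Adding players one at a time is a classical device, familiar from successive decoding, from Shapley's marginal vectors \cite{Shapley}, and from the first pass of iterative water-filling \cite{Yu}. The closest work is that of Yerramalli, Jain, and Mitra \cite{YJM}, who replace jamming by a different game in which each coalition responds optimally to those decoded after it, and show that the GC is sum-rate optimal in that game. Our contribution is to notice that such successive responses bound the jamming values themselves.

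For the second theorem, we move both the power and the rate of each direct stream into the cooperative stream and check the original decoding constraints. The check is the standard rate-splitting identity (see, e.g., \cite{RU}). It is well known that layering similarly brings no gain on the Gaussian relay channel \cite{EMZ}. The transfer of power is the one used in \cite{KU,MSM}, and the proof in \cite{MSM} ends by verifying a scalar inequality equivalent to the one we need. Transferring the rates as well makes all the steps that lead up to it unnecessary.

The remaining sections proceed as follows. Section \ref{Sec_2} recalls the game-theoretic definitions and Section \ref{Sec_3} describes the models. Section \ref{Sec_4} contains the two proofs, each followed by an example that marks the limits of the result. Section \ref{Sec_5} offers closing remarks.

\section{\label{Sec_2}Coalitional Game Theory for Transmitter Cooperation}

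Let $\cK=\{1,\ldots,K\}$ be the set of users. A \textit{coalition} is a subset $\cS\subseteq\cK$, and $\cS^{c}=\cK\setminus\cS$. A game with transferable utility assigns a value $v(\cS)\geq0$ to each coalition, with $v(\emptyset)=0$. We use the following standard notions \cite[Chap.~13]{OR}.

\begin{definition}
A game is \textit{superadditive} if
\begin{equation}
\sum_{n=1}^{N}v(\cS_{n})\leq v(\cS_{1}\cup\cdots\cup\cS_{N})
\label{SupAdd}
\end{equation}
for all pairwise disjoint coalitions $\cS_{1},\ldots,\cS_{N}$. It is \textit{cohesive} if (\ref{SupAdd}) holds whenever these coalitions partition $\cK$.
\end{definition}

\begin{definition}
The \textit{core} consists of the vectors $(x_{k})_{k\in\cK}$ with $\sum_{k\in\cK}x_{k}=v(\cK)$ and $\sum_{k\in\cS}x_{k}\geq v(\cS)$ for every $\cS$. The GC is \textit{stable} if the core is non-empty.
\end{definition}

Under PDF the utility is non-transferable, and a coalition is assigned a region of rate tuples in place of a number.

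\section{\label{Sec_3}Channel and Cooperation Models}

\subsection{Channel Model}

We adopt the Gaussian network of \cite{MSM}. User $k$ sends $X_{k}$ subject to $E|X_{k}|^{2}\leq P_{k}$, the channel gains are fixed, and the receivers have independent $\mathcal{CN}(0,1)$ noises. All inputs are zero-mean proper complex Gaussian. When a coalition $\cS$ is evaluated, the users in $\cS^{c}$ send jamming signals that are independent of the signals of $\cS$. We write $C(x)=\log(1+x)$.

\subsection{Cooperation Models}

\paragraph{Perfect cooperation}

The receivers decode jointly from $Y_{\cK}=\bH X_{\cK}+Z_{\cK}$, where $\bH$ is an arbitrary $K\times K$ matrix. The members of a coalition may correlate their inputs freely. Let $\cQ(\cS)$ be the set of $K\times K$ positive semi-definite matrices $\bQ$ that vanish outside the $\cS\times\cS$ block and satisfy $\bQ_{kk}\leq P_{k}$ for all $k$. These are the covariances available to $\cS$, padded with zeros. By definition, $\cQ(\cS)$ grows with $\cS$, and
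\begin{equation}
\cQ(\cS)+\cQ(\cT)\subseteq\cQ(\cS\cup\cT)\quad\text{if }\cS\cap\cT=\emptyset.
\label{Q_add}
\end{equation}
Let $f(\bQ)=\log\det(\mathbf{I}+\bH\bQ\bH^{\dag})$. When $\cS$ uses the covariance $\bQ$ and the jammers use $\bJ$, the sum-rate of $\cS$ is $I(X_{\cS};Y_{\cK})=f(\bJ+\bQ)-f(\bJ)$. The \textit{transmitter cooperation jamming game} is defined in \cite[Sec.~V-A]{MSM} by
\begin{equation}
v(\cS)=\min_{\bJ\in\cQ(\cS^{c})}\ \max_{\bQ\in\cQ(\cS)}\left[f(\bJ+\bQ)-f(\bJ)\right].
\label{Value}
\end{equation}
Both extrema are attained because $f$ is continuous and the sets are compact.

\paragraph{Partial decode-and-forward}

There is a single destination $d$, and the users are full-duplex. The power gain from user $k$ to node $m$ is $h_{m,k}$. Each user $k\in\cS$ divides its message into a direct stream of rate $R_{k,1}$, decoded only at $d$, and a cooperative stream of rate $R_{k,2}$, decoded also by the rest of $\cS$. It sends
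\begin{equation}
X_{k}=\sqrt{p_{k,d}}\,W_{k}+\sqrt{p_{k,c}}\,V_{k}+\sqrt{p_{k,u}}\,U
\end{equation}
where the independent $\mathcal{CN}(0,1)$ variables $W_{k}$, $V_{k}$, and $U$ carry the direct stream, the cooperative stream, and the information common to the coalition. A \textit{power allocation} $\uP$ lists non-negative triples $(p_{k,d},p_{k,c},p_{k,u})$, $k\in\cS$, with $p_{k,d}+p_{k,c}+p_{k,u}\leq P_{k}$.

Let $\sigma_{m}^{2}$ be the total power of noise and jamming at node $m\in\cS\cup\{d\}$, and let $g_{m,k}=h_{m,k}/\sigma_{m}^{2}$. We write $R_{k}=R_{k,1}+R_{k,2}$ and use a set as a subscript to denote a sum of rates over that set. For these inputs, the PDF constraints of \cite[Thm.~22]{MSM} read
\begin{align}
R_{\cG,1} & \leq C\Big(\sum_{k\in\cG}g_{d,k}p_{k,d}\Big)\label{PDF_dir}\\
R_{\cG,2} & \leq C\left(\frac{\sum_{k\in\cG}g_{m,k}p_{k,c}}{1+\sum_{k\in\cS\setminus\{m\}}g_{m,k}p_{k,d}}\right)\label{PDF_coop}
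\end{align}
for all $\cG\subseteq\cS$ and, in (\ref{PDF_coop}), all $m\in\cS\setminus\cG$, together with
\begin{equation}
R_{\cS}\leq C\bigg(\sum_{k\in\cS}g_{d,k}(p_{k,d}+p_{k,c})+\Big(\sum_{k\in\cS}\sqrt{g_{d,k}p_{k,u}}\Big)^{2}\bigg).
\label{PDF_sum}
\end{equation}
Let $\cR_{\cS}(\uP)$ be the set of tuples $(R_{k})_{k\in\cS}$ that can be split into non-negative stream rates obeying (\ref{PDF_dir})--(\ref{PDF_sum}). The PDF region $\cR_{\cS}^{PDF}$ is the convex hull of $\bigcup_{\uP}\cR_{\cS}(\uP)$. We call $\cS$ \textit{clustered} if
\begin{equation}
g_{m,k}\geq g_{d,k}\quad\text{for all distinct }m,k\in\cS.
\label{Cluster}
\end{equation}

\begin{remark}
\label{Rem_model}In \cite{MSM} it is assumed that $h_{m,k}>h_{d,k}$ for all $m\neq k$, and the bounds are evaluated with a single noise and jamming level for the coalition, i.e., $\sigma_{m}^{2}=J_{\cS}$ for every $m\in\cS\cup\{d\}$. Hence (\ref{Cluster}) holds for every coalition in that model. We allow equality and, as in \cite{KU}, unequal noise levels.
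\end{remark}

\section{\label{Sec_4}Transmitter Cooperation}

\subsection{Perfect Cooperation: Successive Responses}

The following theorem contains \cite[Thm.~19]{MSM}.

\begin{theorem}
\label{Th_SupAdd}For all channel gains and power constraints, the transmitter cooperation jamming game is superadditive. In particular, it is cohesive.
\end{theorem}

\begin{IEEEproof}
Let $\cS_{1},\ldots,\cS_{N}$ be pairwise disjoint with union $\cS$, and let $\bJ_{0}\in\cQ(\cS^{c})$ attain the minimum in (\ref{Value}). For $n=1,\ldots,N$ in turn, choose $\bQ_{n}\in\cQ(\cS_{n})$ to maximize $f(\bJ_{n-1}+\bQ_{n})$, and set $\bJ_{n}=\bJ_{n-1}+\bQ_{n}$. By (\ref{Q_add}),
\[
\bJ_{n-1}\in\cQ(\cS^{c}\cup\cS_{1}\cup\cdots\cup\cS_{n-1})\subseteq\cQ(\cS_{n}^{c}).
\]
Therefore,
\begin{align}
\sum_{n=1}^{N}v(\cS_{n}) & \leq\sum_{n=1}^{N}\left[f(\bJ_{n})-f(\bJ_{n-1})\right]\label{Tel_1}\\
& =f(\bJ_{0}+\bQ_{1}+\cdots+\bQ_{N})-f(\bJ_{0})\nonumber\\
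& \leq v(\cS)\label{Tel_2}
\end{align}
where (\ref{Tel_1}) holds because $\bJ_{n-1}$ is a candidate in the minimum that defines $v(\cS_{n})$, and (\ref{Tel_2}) follows from $\bQ_{1}+\cdots+\bQ_{N}\in\cQ(\cS)$ and the choice of $\bJ_{0}$.
\end{IEEEproof}

\begin{remark}
No saddle point is needed even if the value is defined with the maximum taken outside the minimum. This change cannot increase any $v(\cS)$, and it leaves $v(\cK)$ unchanged since $\cQ(\emptyset)=\{\mathbf{0}\}$. The max-min game is thus cohesive as well.
\end{remark}

A game with a non-empty core is always cohesive, but Theorem \ref{Th_SupAdd} cannot be reached in that way. An empty core is reported in \cite{MSM} on the basis of a numerical evaluation. The following instance can be checked by hand.

\begin{example}
Let $\bH$ have ones in its first row and zeros elsewhere, and let $P_{k}=1/K$. The largest power that $s$ users can deliver to the first receiver is $s^{2}/K$, so that $v(\cK)=\log(K+1)$ and
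\[
v(\cK\setminus\{k\})=C\left(\frac{(K-1)^{2}}{K+1}\right)>\log(K-2)
\]
for $K>2$. Take $K=32$. A vector in the core would satisfy $x_{k}\leq v(\cK)-v(\cK\setminus\{k\})<\log1.1$ for all $k$. Summing over $k$ gives $33<1.1^{32}<e^{3.2}<25$, a contradiction. The GC is therefore sum-rate optimal but not stable.
\end{example}

\subsection{Partial Decode-and-Forward: Merging the Streams}

Given a power allocation $\uP$, let $\uP^{\prime}$ be the allocation with triples $(0,\,p_{k,d}+p_{k,c},\,p_{k,u})$. Every user spends the same total power under both. In view of Remark \ref{Rem_model}, the following theorem contains \cite[Thm.~23]{MSM}.

\begin{theorem}
\label{Th_PDF}If $\cS$ is clustered, then $\cR_{\cS}(\uP)\subseteq\cR_{\cS}(\uP^{\prime})$ for every $\uP$. Hence the allocations with $p_{k,d}=0$ for all $k\in\cS$ yield the entire region $\cR_{\cS}^{PDF}$.
\end{theorem}

\begin{IEEEproof}
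Take stream rates that obey (\ref{PDF_dir})--(\ref{PDF_sum}) under $\uP$. We claim that the rates $R_{k,1}^{\prime}=0$ and $R_{k,2}^{\prime}=R_{k}$ obey them under $\uP^{\prime}$. Constraint (\ref{PDF_dir}) becomes $0\leq0$, and neither side of (\ref{PDF_sum}) changes. For (\ref{PDF_coop}), fix $\cG\subset\cS$ and $m\in\cS\setminus\cG$, and let
\[
\alpha=\sum_{k\in\cG}g_{m,k}p_{k,d},\qquad\beta=\sum_{k\in\cG}g_{m,k}p_{k,c}.
\]
Then
\begin{equation}
R_{\cG}=R_{\cG,1}+R_{\cG,2}\leq C(\alpha)+C\Big(\frac{\beta}{1+\alpha}\Big)=C(\alpha+\beta)
\label{Merge}
\end{equation}
where the bound on $R_{\cG,1}$ follows from (\ref{PDF_dir}) and (\ref{Cluster}), and the bound on $R_{\cG,2}$ follows from (\ref{PDF_coop}) and $\cG\subseteq\cS\setminus\{m\}$. Since $R_{\cG}=R_{\cG,2}^{\prime}$, this is exactly (\ref{PDF_coop}) under $\uP^{\prime}$.
\end{IEEEproof}

\begin{remark}
In \cite{MSM} the region is also expressed in the total rates alone, by (\ref{PDF_sum}) and the bounds $R_{\cG}\leq B_{\cG,1}+B_{\cG,2}$. Here $B_{\cG,1}$ is the right side of (\ref{PDF_dir}), and $B_{\cG,2}$ is the least sum of right sides of (\ref{PDF_coop}) over the partitions of $\cG$ and the choices of decoding users. The set $\widehat{\cR}_{\cS}(\uP)$ of non-negative tuples so defined contains $\cR_{\cS}(\uP)$, and the proof covers it too. Indeed, the one-block partition shows that its tuples satisfy $R_{\cG}\leq C(\alpha)+C(\beta/(1+\alpha))$ for all $\cG$ and $m$ as above. Thus $\widehat{\cR}_{\cS}(\uP)\subseteq\cR_{\cS}(\uP^{\prime})\subseteq\widehat{\cR}_{\cS}(\uP^{\prime})$.
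\end{remark}

We finally show that (\ref{Cluster}) cannot be weakened.

\begin{proposition}
\label{Prop_Conv}Suppose that $g_{m,k}<g_{d,k}$ and $P_{k}>0$ for some distinct $m,k\in\cS$. Then the allocations with no direct power do not yield the entire region $\cR_{\cS}^{PDF}$.
\end{proposition}

\begin{IEEEproof}
With $p_{k,d}=P_{k}$ and all other powers and stream rates equal to zero, (\ref{PDF_dir})--(\ref{PDF_sum}) permit $R_{k}=R_{k,1}=C(g_{d,k}P_{k})$. With no direct power, (\ref{PDF_dir}) and (\ref{PDF_coop}) for $\cG=\{k\}$ force $R_{k}\leq C(g_{m,k}P_{k})$. This bound is strictly smaller and is preserved by convex combinations.
\end{IEEEproof}

\begin{example}
Let $K=3$, $\cS=\{1,2\}$, and $P_{k}=h_{d,k}=1$ for all $k$. Let $h_{1,2}=h_{2,1}=2$, and let the remaining inter-user gains be $5$, so that $h_{m,k}>h_{d,k}$ for all $m\neq k$. Suppose that, in place of a single jamming level, each node receives the full-power signal of user $3$ through its own gain. Then $\sigma_{d}^{2}=2$ and $\sigma_{1}^{2}=\sigma_{2}^{2}=6$, whence $g_{2,1}=1/3<1/2=g_{d,1}$. By Proposition \ref{Prop_Conv}, direct streams enlarge the region. The single jamming level in \cite{MSM} is thus a hypothesis of the result and not merely a normalization. When the levels differ, clustering must be measured by the normalized gains, as in (\ref{Cluster}).
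\end{example}

\section{\label{Sec_5}Concluding Remarks}

We have given short proofs of the two theorems of \cite{MSM} on transmitter cooperation. Under perfect cooperation, the GC is sum-rate optimal because the signals of the coalitions already switched on form an admissible jamming signal for the next one. This argument applies to any merger of coalitions, so the game is superadditive, although its core may be empty. Under PDF, a user that hears its partners at least as well as the destination does can decode their direct streams along with their cooperative ones, so the two may be merged. For users with positive powers, this comparison of normalized gains determines exactly when the direct streams can all be discarded.

\end{document}
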